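\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\V}{\mathbb V}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tW}{\widetilde W}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\bs}{\backslash}
\newcommand{\sss}{\subsubsection}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\Ind}{Ind}
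\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\chr}{char}

\title{The three-cocycle in endoscopy for metaplectic affine Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhillon, Li, Yun and Zhu state that every monodromic Hecke category of a centrally extended loop group is an untwisted semidirect product of its group of blocks with a category built from Soergel bimodules. We show that this is false, even for split semisimple groups.

We give a short proof of a corrected theorem, for all groups and characters, in which the associator is multiplied by an explicit three-cocycle. The original statement follows for the neutral block, and for all blocks when the group is simply connected, adjoint, or split and almost simple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split reductive group over $K=k(\!(t)\!)$. A character sheaf $\chi$ on an Iwahori subgroup of its centrally extended loop group determines a monoidal category $\cM_\chi$, the monodromic affine Hecke category. The main theorem of Dhillon, Li, Yun and Zhu \cite[\S1.2]{DLYZ} describes $\cM_\chi$ by Soergel bimodules.

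We do not prove that theorem as stated, because it is false: its associator omits a three-cocycle. We give two counterexamples and a short proof of the corrected theorem. The first counterexample, in \S\ref{ss:counter}, involves only two closed strata and can be checked independently of that proof.

\subsection{Some context and motivation}

The blocks of $\cM_\chi$ form a group $\Omega_\chi$, and each block contains a clean invertible object. These objects multiply by the group law only up to non-unique isomorphism, so they define a three-cocycle. For a connected reductive group, the Whittaker model has rank one and rigidifies them.

For a loop group, the Whittaker model has one summand for each element of $\pi_0(LG)$. The summands are permuted by the stabilizer $\overline M_\phi$ of an affine pinning, which is an extension of $\pi_0(LG)$. This extension need not split, and it is the source of our cocycle.

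\subsection{Statement of main results}

\sss{} Let $k$ be algebraically closed. We use \'etale sheaves with coefficients in an algebraic extension $E$ of $\mathbb F_\ell$ or $\mathbb Q_\ell$, where $\ell\ne\chr k$, or D-modules, with $\chr k=0$ and $E=k$. Throughout, $\chr E\neq2$. The Whittaker model needs an exponential or Artin--Schreier sheaf, so some results assume:
\begin{itemize}
\item[(H)] we use D-modules, or $\chr k=p>0$ and $E$ contains a primitive $p$-th root of unity.
\end{itemize}
The argument of \cite{DLYZ} is written under the same hypothesis (see \S2.3.3 there), although its introduction omits it. We do not remove it.

\sss{} As in \cite{DLYZ}, $G$ splits over a tame extension, and $\cG$ is a determinantal central extension of $LG$. Let $U$ be the pro-unipotent radical of an Iwahori subgroup of $\cG$, and $T$ its torus. For a character sheaf $\chi$ on $T$, the category $\cM_\chi$ consists of the sheaves on $U\bs\cG/U$ that are $\chi$-monodromic on both sides.

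The stabilizer of $\chi$ in the extended affine Weyl group is $\tW_\chi=W^\circ_\chi\rtimes\Omega_\chi$, where $(W^\circ_\chi,S_\chi)$ is the integral Coxeter system. It acts on the completed local ring $(R,\fm)$ of the space of character sheaves at $\chi$. Let $R_w$ be the free left $R$-module of rank one with right action $x\cdot r=w(r)x$. Let $\SBim^\circ_\chi$ be the Karoubian monoidal category of $R$-bimodules generated by the $B_r=R\otimes_{R^r}R$, for $r\in S_\chi$. Form the external direct sum
\[
\SBim_\chi=\bigoplus_{\beta\in\Omega_\chi}\SBim_\chi^\circ\otimes_RR_\beta,
\]
with tensor product over $R$. (In \cite{DLYZ} these bimodules are written as the corresponding ind-coherent kernels on $\operatorname{Spf}R$.)

For an additive monoidal category $\cA$ with $\End(1)=R$, let $\kappa\in K^b\cA$ be the Koszul complex of the unit for a regular system of parameters. Put
\[
\cS(\cA)=\Ind K^b\cA\,\big/\,\{Y: Y\star\kappa=0\}.
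\]
This is the localization used in \cite[\S5.5]{DLYZ}. With $\cS^\circ_\chi=\cS(\SBim^\circ_\chi)$, the main theorem of \cite{DLYZ} asserts the following for all $\cG$ and $\chi$.
\begin{itemize}
\item[(U)] There is a monoidal equivalence $\cM_\chi\simeq\cS(\SBim_\chi)=\Vect_{\Omega_\chi}\ltimes\cS^\circ_\chi$ taking cofree tilting sheaves into the full subcategory $\SBim_\chi$.
\end{itemize}

\begin{thm}\label{t:false}
Let $\chr k\ne2$.
\begin{enumerate}
\item Statement \textup{(U)} fails for a non-split group of semisimple rank one and a character of order two.
\item Under \textup{(H)}, it fails for the split group $(\mathrm{Sp}_4\times\mathrm{SL}_2)/\mu_2$ and a character of order two.
\end{enumerate}
\end{thm}

\sss{} Over the fraction field of $R$, an object $B$ in the block $\beta$ is the direct sum of its eigenspaces $B_w=\{x:xr=w(r)x\}$, for $w\in W^\circ_\chi\beta$. Given a three-cocycle $c$ of $\tW_\chi$ with values in $R^\times$, let $\SBim^c_\chi$ be $\SBim_\chi$ with its associator multiplied by $c(w,w',w'')$ on $B_w\otimes B'_{w'}\otimes B''_{w''}$. This makes sense when the resulting operator preserves $B\otimes B'\otimes B''$.

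\begin{thm}\label{t:main}
Assume \textup{(H)}, and let $\cG$ and $\chi$ be arbitrary. For the explicit cocycle $c$ of \eqref{e:c}, the category $\SBim^c_\chi$ is defined, and there is an equivalence of monoidal $\infty$-categories
\[
\cM_\chi\simeq\cS(\SBim^c_\chi)
\]
taking cofree tilting sheaves to Soergel bimodules. It identifies the neutral block with the untwisted category $\cS^\circ_\chi$.
\end{thm}

\begin{cor}\label{c:main}
Assume \textup{(H)}.
\begin{enumerate}
\item Suppose that $\overline M_\phi\to\pi_0(LG)$ splits. If $G$ is semisimple, or if $E$ is algebraically closed of characteristic zero, then \textup{(U)} holds for every $\chi$.
\item If $G$ is semisimple and $E$ is algebraically closed of characteristic zero, then $c$ can be taken in $Z^3(\Omega_\chi,E^\times)$, and \textup{(U)} holds if and only if its class vanishes.
\end{enumerate}
\end{cor}

The splitting exists if $G$ is simply connected or adjoint, or if $G$ is split with connected center or simply connected derived group (\S\ref{ss:trivial}). By \cite[Theorem B(1)]{Li2}, it also exists, for a suitable pinning, if $G$ is split and is either almost simple or has no factor of type $B_{2m}$ or $C_{2m}$. We do not re-examine the applications in \cite[\S9]{DLYZ} for other groups.

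\sss{Related work}
The strategy of describing a Hecke category by tilting objects and a Whittaker functor comes from \cite{So,BBM,BY}. It was developed for other monodromies and coefficients in \cite{BR,Go,Ta,EE}, and cofree tilting sheaves come from \cite{CD}. Equivariant forms of endoscopy appear in \cite{LY,Li1,Sa}. From \cite{DLYZ} we take the affine Whittaker category, the group $M_\phi$ and the use of the Kostant section to study it, the duality argument for full faithfulness, and the reconstruction from tilting sheaves. We prove what we use, and cite no result of that paper.

Our formula for $c$ is modeled on the corrigendum \cite{LY2}, where Lusztig and Yun observe that a character sheaf need not be equivariantly trivial on a finite subgroup. Li \cite{Li2} showed that $\overline M_\phi\to\pi_0(LG)$ does not split for $(\mathrm{Sp}_4\times\mathrm{SL}_2)/\mu_2$, which is the group-theoretic input to Theorem \ref{t:false}(2). For Hecke algebras, a nontrivial two-cocycle was found in \cite{AFO}. We know of no earlier record of the failure of (U).

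\sss{} The main simplification is to leave the Whittaker category uncollapsed. We use the bimodules $\Hom(m\cW,\cW\star F)$, for $m$ in the stabilizer of the pinning, and multiply them by composing morphisms. The cocycle then follows from one commutation rule, Lemma \ref{l:commute}. This replaces the auxiliary group $\Sigma$ and the categorical coinvariants of \cite[\S\S3.7, 6.2]{DLYZ}.

We also work with words in rank one objects, so we need neither the classification of indecomposable tilting sheaves nor Bruhat orders on blocks. The Bott--Samelson bimodule is recognized from two exact sequences, without computing an adjoint to Whittaker averaging.

\section{Monodromic categories}

\subsection{Sheaf theory}
We use the formalism in which (U) is stated; see \cite[\S10]{Zh}. It provides presentable stable categories $D(X)$, with $!$-pullback, $*$-pushforward along ind-finitely presented maps, and base change. Convolution is built from these two functors. Restrictions and fibers always mean $!$-pullbacks. Nilpotents do not affect $D(X)$, and we ignore them. We write $\Hom^\bullet$ for the mapping complex and $\Hom$ for its $H^0$.

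\subsection{Monodromic sheaves on a torus}
Let $D_\chi(T)\subset D(T)$ be generated by $\chi$ under colimits and shifts. The Mellin transform identifies it with the complexes of $R$-modules with $\fm$-power torsion cohomology; see \cite[\S4.1]{Zh}. We use these standard consequences.
\begin{itemize}
\item[(T1)] The unit $\delta$ of $D_\chi(T)$ is the injective hull of $\chi$, an ind-local system, and $\Hom^\bullet(\delta,\delta)=R$. On any space with a $T$-action, convolution with $\delta$ is right adjoint to the inclusion of $\chi$-monodromic sheaves.
\item[(T2)] The Koszul complex $\kappa$ of $\delta$, placed in degrees $\ge0$, is isomorphic to $\chi$.
\item[(T3)] An object $X\in D_\chi(T)$ vanishes if one fiber vanishes. It is isomorphic to $\delta$ if $\Hom^\bullet(\delta,X)\cong R$, or if $X\star\kappa\cong\chi$.
\end{itemize}

\subsection{Trivializations of translations}\label{ss:hat}
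For $a\in T(k)$, let $\epsilon_a$ be the skyscraper sheaf at $a$. The isomorphisms $\hat a:\epsilon_a\star\delta\to\delta$, for varying $a$, form a commutative group under convolution:
\[
1\to R^\times\to\widehat T\to T(k)\to1.
\]
Automorphisms of $T$ that fix $\chi$ act on this extension.

\begin{lem}\label{l:sign}
Let $w$ be an automorphism of $T$ that fixes $a$ and induces inversion on a quotient torus $A$. Suppose that $\chi$ is pulled back from a character sheaf of order two on $A$. Suppose also that $a$ maps to $\lambda(-1)$, for a cocharacter $\lambda$ of $A$ along which that sheaf is nontrivial. Then $w(\hat a)/\hat a\equiv-1\pmod\fm$.
\end{lem}

\begin{proof}
On the socle $\chi\subset\delta$, the map $\hat a$ trivializes the fiber of $\chi$ at $a^{-1}$. So we must find the action of $w$ on this fiber, where $w^*\chi\cong\chi$ is normalized at the identity. We can compute on $\GG_m$ by means of $\lambda$. There the sheaf is the sign part of the double cover $y\mapsto y^2$. The normalized lift of inversion is $y\mapsto y^{-1}$, which exchanges the two square roots of $-1$.
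\end{proof}

\section{Loop groups}

\subsection{Notation}
We refer to \cite{PR} for the structure of loop groups. Write $LG=\GG(\!(t^{1/e})\!)^{\mu_e}$, where $\GG$ is reductive over $k$, $e$ is invertible in $k$, and a generator of $\mu_e$ acts on $\GG$ by a pinned automorphism $\sigma$. Let $I$ be the standard Iwahori subgroup, and $A$ the neutral component of the $\sigma$-fixed points in the maximal torus of $\GG$. The extended affine Weyl group is $\tW=\Wa\rtimes\Omega$, where $\Omega=\pi_0(LG)$ is the subgroup of length zero elements.

Let $\Gamma\subset\GG[t^{-1/e}]^{\mu_e}$ consist of the loops whose value at $t=\infty$ lies in the unipotent radical of the opposite Borel subgroup.

The extension $\cG$ of $LG$ by $\GG_m^{\rm cen}$ is pulled back from the determinantal extension of $\mathrm{GL}(V)(\!(t^{1/e})\!)$, for a representation $V$ of $\GG$ with finite kernel. The torus $T$ is the preimage of $A$. The polynomial loops in $\cG(k)$ that normalize $T$ form an extension $N$ of $\tW$ by $T(k)$. Let $M\subset N$ be the preimage of $\Omega$.

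Each real affine root $\alpha$ gives a map $\mathrm{SL}_2\to\cG$, with root subgroups $u_{\pm\alpha}$ and coroot $\alpha^\vee$. We need three properties of $\cG$.
\begin{itemize}
\item[(C1)] $\Wa$ acts faithfully on $T$. Indeed, an element acting trivially on $A$ is a translation by some $\lambda$. By the tame symbol formula, it adds to a cocharacter $\mu$ a fixed nonzero multiple of $\langle\lambda,\mu\rangle_V$ times the central cocharacter. The trace form $\langle\,,\rangle_V$ is positive definite.
\item[(C2)] $\cG$ splits over each finite subgroup of $LG(k)$, since such a subgroup preserves a lattice in $V(\!(t^{1/e})\!)$.
\item[(C3)] $\cG$ splits over $\Gamma$, which preserves a complement to a lattice. The splitting is unique, since every point of $\Gamma$ is joined to $1$ by a chain of affine lines.
\end{itemize}

\subsection{Affine pinning}
Let $\phi:\Gamma\to\GG_a$ be the projection to the product of the negative simple root groups, followed by a linear form that is nonzero on each factor. Let $M_\phi\subset M$ be its stabilizer, and $\overline M_\phi$ the image of $M_\phi$ in $LG$.

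The group $Z=M_\phi\cap T$ is the common kernel of the roots. It is central in the neutral component of $\cG$. Indeed, the commutator with $z\in Z$ is a homomorphism to $\GG_m^{\rm cen}$, and it is trivial on $T$, on $U$ and on the subgroups $\mathrm{SL}_2$.

\begin{lem}\label{l:pin}
The map $M_\phi\to\Omega$ is surjective, and $\overline M_\phi$ is commutative.
\end{lem}

\begin{proof}
The torus $A$ surjects onto its counterpart in the adjoint group. So for surjectivity we may take $G$ adjoint. Passing to factors and undoing Weil restrictions, we may take $\GG$ simple and $\sigma$ of order $e$. All simple affine roots except one, $\alpha_0$, are then the simple roots of $\GG^\sigma$, and these form a basis of $X^*(A)$. After conjugation by $A$ and a loop rotation, $\phi$ is defined over $\Z[\mu_e,1/e]$.

Each $\omega\in\Omega$ has a unique lift $m\in LG$ for which $m\phi$ agrees with $\phi$ on the simple root groups other than that of $-\alpha_0$. On that group they differ by a scalar $x$. Both $m$ and $x$ are defined over $\Z[\mu_e,1/e]$, so it suffices to prove $x=1$ over $\mathbb C$.

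There the Killing form turns $\phi$ into $\mathbf e+v$. Here $v$ is a root vector for $\alpha_0$, and $\mathbf e$ belongs to a principal triple $(\mathbf e,\mathbf h,\mathbf f)$ of $\mathfrak g=\operatorname{Lie}\GG$ fixed by $\sigma$. A difference of simple roots is not a root, so $[\mathbf f,v]=0$. Thus $\mathbf e+v$ and $\mathbf e+xv$ are conjugate points of the slice $\mathbf e+\mathfrak g^{\mathbf f}$. By Kostant \cite{Ko}, this slice consists of regular elements and meets each orbit at most once. Hence $x=1$.

For general $G$, the commutator of two elements of $\overline M_\phi$ can be computed in the simply connected simple factors. It is central there and defined over $\Z[\mu_e,1/e]$. It is trivial over $\mathbb C$, since the centralizer of a regular element is commutative \cite{Ko}.
\end{proof}

\subsection{Integral affine coroots}
Call a real root $\alpha$, its reflection and its hyperplane \emph{integral} for $\chi$ if $(\alpha^\vee)^*\chi$ is trivial. Let $C$ be the fundamental alcove, and $C_\chi\supset C$ its connected component in the complement of the integral hyperplanes. The integral reflections generate $W^\circ_\chi$, the set $S_\chi$ consists of the reflections in the walls of $C_\chi$, and $\Omega_\chi$ is the stabilizer of $C_\chi$ in $\tW_\chi$; see \cite[V.3]{Bo}. Call $u\in\tW$ \emph{minimal} for $\chi$ if $uC\subset C_\chi$. The minimal elements of $\tW_\chi$ are those of $\Omega_\chi$.

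\begin{lem}\label{l:gallery}
An element $u$ is minimal if and only if $u=u_1\cdots u_n$, where each $u_i$ either has length zero or is a simple reflection not integral for $(u_1\cdots u_{i-1})^{-1}\chi$. The set $S_\chi$ consists of the $usu^{-1}$ with $u$ minimal and $s$ simple and integral for $u^{-1}\chi$.
\end{lem}

\begin{proof}
The alcoves $uC$ and $usC$ are separated by the hyperplane of $usu^{-1}$. This hyperplane is integral for $\chi$ exactly when $s$ is integral for $u^{-1}\chi$. Since $C_\chi$ is convex, each of its alcoves is joined to $C$ by a gallery inside it. Each of its walls contains a facet of one of these alcoves.
\end{proof}

\section{Monodromic Hecke category}

We let the left and right characters vary over the orbit $\tW\chi$, and omit them from the notation. In any product they are determined by the leftmost one. Likewise $R$ and $\delta$ refer to the character at the place where they occur.

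\subsection{Standard and costandard objects}
For $n\in N$ over $w\in\tW$, let $\epsilon_n$ be the $*$-extension to $U\bs\cG/U$ of the dualizing sheaf of $U\bs UnU/U$, shifted by $[-\ell(w)]$. The costandard object is $\nabla_w=\delta\star\epsilon_n\cong\epsilon_n\star\delta$. The standard object $\Delta_w$ is the $!$-extension of its restriction to the $w$-stratum. On both, the right monodromy action of $r\in R$ equals the left action of $w(r)$. By (T1),
\begin{equation}\label{e:hom}
\Hom^\bullet(\Delta_w,\nabla_w)=R,\qquad \Hom^\bullet(\Delta_x,\nabla_y)=0\quad(x\ne y).
\end{equation}

Let $F$ be a right monodromic sheaf on $\cG/U$. Then $F\star\nabla_w=F\star\epsilon_n$, and base change gives the fiber at $g$:
\begin{equation}\label{e:int}
(F\star\nabla_w)_g=R\Gamma(gUn^{-1}U/U,\,F)[-\ell(w)].
\end{equation}
Suppose that $F$ is also left $U$-equivariant, and let $g$ vary in $T$. The domain of integration is an affine space of dimension $\ell(w)$ along which $F$ is constant. So, naturally in $F$,
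\begin{equation}\label{e:adj}
\Hom^\bullet(\delta,F\star\nabla_w)=\Hom^\bullet(\Delta_{w^{-1}},F).
\end{equation}

Now let $s$ be a simple reflection with root $\alpha$, and let $n_s$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Matrix multiplication gives
\begin{equation}\label{e:sl2}
u_\alpha(x)\,n_s\,U=u_{-\alpha}(1/x)\,\alpha^\vee(x)\,U\qquad(x\ne0).
\end{equation}
Let $a_s\in R$ be an equation for the locus of character sheaves that are trivial along $\alpha^\vee$. It is a unit unless $s$ is integral. In the integral case we take $a_s=q_s-1$, where $q_s$ is the monodromy along $\alpha^\vee$ (a formal exponential in the case of D-modules).

\begin{lem}\label{l:rk1}
If $s$ is not integral, then $\Delta_s\cong\nabla_s$. If it is, then $\Hom^\bullet(\delta,\Delta_s)\cong(R/a_s)[-1]$. In both cases $\Delta_s\star\nabla_s\cong\delta\cong\nabla_s\star\Delta_s$.
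\end{lem}

\begin{proof}
Use the chart $(y,a)\mapsto u_{-\alpha}(y)aU$ on the closure of the $s$-stratum. Let $i$ and $j$ be the inclusions of $y=0$, which is the closed stratum, and of $y\neq0$. By \eqref{e:sl2}, $\Delta_s=j_!\mathcal F$ on this chart, where $\mathcal F$ is the $!$-pullback of $\delta[-1]$ along $(y,a)\mapsto\alpha^\vee(y)a$. This is a tame ind-local system in degree $-1$. Since $i^!j_!=i^*j_*[-1]$, the object $i^!\Delta_s$ is the fiber of $a_s:\delta\to\delta$. This proves the first two claims.

By \eqref{e:int}, the fiber of $\Delta_s\star\nabla_s$ at $n_s^{-1}$ is the cohomology of $\Delta_s$ along the line $n_s^{-1}u_\alpha(x)n_s=u_{-\alpha}(-x)$. It therefore has the form $R\Gamma(\mathbb A^1,j_!\mathcal L)$ with $\mathcal L$ tame on $\GG_m$. This vanishes, because $R\Gamma(\GG_m,\mathcal L)\to i^*j_*\mathcal L$ is an isomorphism. So $\Delta_s\star\nabla_s$ lives on the closed stratum, and it is $\delta$ by \eqref{e:adj} and (T3). Inversion on $\cG$ gives the other order.
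\end{proof}

\begin{lem}\label{l:braid}
The objects $\nabla_w$ and $\Delta_{w^{-1}}$ are inverse to each other. If lengths add, then $\nabla_x\star\nabla_y\cong\nabla_{xy}$ and $\Delta_x\star\Delta_y\cong\Delta_{xy}$. If $u$ is minimal, then $\Delta_u\cong\nabla_u$, and $\Delta_w\star\Delta_u\cong\Delta_{wu}$ and $\nabla_w\star\Delta_u\cong\nabla_{wu}$ for all $w$.
\end{lem}

\begin{proof}
When lengths add, multiplication $Un_xU\times^UUn_yU\to Un_xn_yU$ is an isomorphism. This gives the formula for $\nabla$. By Lemma \ref{l:rk1}, every $\nabla_w$ is then invertible. Its inverse represents the left side of \eqref{e:adj}, so it is $\Delta_{w^{-1}}$. The formula for $\Delta$ follows.

For the last claims, Lemma \ref{l:gallery} reduces us to a non-integral simple reflection $s$. We have $\Delta_w\star\Delta_s\cong\Delta_{ws}$ if $ws>w$, and $\Delta_w\star\nabla_s\cong\Delta_{ws}$ if $ws<w$. Now use $\Delta_s\cong\nabla_s$, and argue in the same way for $\nabla_w$.
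\end{proof}

A \emph{$\Delta$-flag} is a finite filtration whose graded pieces are standard objects, and similarly for $\nabla$. A sheaf is \emph{cofree tilting} if it has both kinds of flag.

\subsection{An obstruction}
Let $H\subset\Omega_\chi$ be a subgroup. The objects $\Delta_\beta$, for $\beta\in H$, are cofree tilting, and there are isomorphisms $\varphi_{\beta,\gamma}:\Delta_\beta\star\Delta_\gamma\to\Delta_{\beta\gamma}$. When $H\subset\Omega$, both facts are immediate from the definitions.

The failure of associativity of $\varphi$ is a unit of $R$. Modulo $\fm$ it defines a class $o(H)\in H^3(H,E^\times)$, independent of $\varphi$. For $H=\{1,\beta\}$, this class is the sign $\nu$ with $\varphi_{\beta,\beta}\star1\equiv\nu\,(1\star\varphi_{\beta,\beta})$, because normalized coboundaries take the value $1$ at $(\beta,\beta,\beta)$.

\begin{lem}\label{l:obs}
If \textup{(U)} holds, then $o(H)$ is trivial.
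\end{lem}

\begin{proof}
Each $\Delta_\beta$ goes to an invertible Soergel bimodule. This is free of rank one, with generator $x_\beta$ say, and $x_\beta r\equiv rx_\beta$ modulo $\fm$. Write $\varphi_{\beta,\gamma}(x_\beta\otimes x_\gamma)=b_{\beta,\gamma}x_{\beta\gamma}$. Modulo $\fm$, the failure of associativity is the coboundary of $b^{\pm1}$.
\end{proof}

\subsection{A counterexample}\label{ss:counter}

\begin{proof}[Proof of Theorem \ref{t:false}(1)]
Let $\sigma$ act trivially on $\mathrm{SL}_2$, and on $\GG_m^2$ by $\sigma(x,y)=(y^{-1},x)$. Take $e=4$ and
\[
\GG=(\mathrm{SL}_2\times\GG_m^2)/\langle(-1,-1,-1)\rangle.
\]
Since $\sigma$ has finitely many fixed points in $\GG_m^2$, the torus $A$ is the diagonal torus of $\mathrm{SL}_2$. Put
\[
g=\begin{pmatrix}0&t^{-1/2}\\-t^{1/2}&0\end{pmatrix},\qquad v=(1,-1)\in\GG_m^2.
\]
A generator of $\mu_4$ multiplies both $g$ and $v$ by $-1$, so $(g,v)$ lies in $LG$. It normalizes $I$, inverts $A$, and has square $\alpha^\vee(-1)\in A$. It thus represents an involution $\beta\in\Omega$.

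Take any $\cG$, and let $\chi$ be the pullback to $T$ of the character sheaf of order two on $A$. Then $\beta\in\Omega_\chi$. Lift $(g,v)$ to $m\in M$, and put $z=m^2\in T$.

On the two closed strata, convolution is convolution on the group $T\sqcup mT$. We have $\Delta_\beta=\epsilon_m\star\delta=\delta\star\epsilon_m$ and $\Delta_\beta\star\Delta_\beta=\epsilon_z\star\delta$. So $\varphi_{\beta,\beta}$ is an element $\hat z\in\widehat T$ over $z$. As maps $\epsilon_{m^3}\star\delta\to\epsilon_m\star\delta$,
\[
1\star\varphi_{\beta,\beta}=\epsilon_m\star\hat z,\qquad
\varphi_{\beta,\beta}\star1=\hat z\star\epsilon_m=\epsilon_m\star\beta(\hat z).
\]
Lemma \ref{l:sign} gives $\nu=-1$, so (U) fails by Lemma \ref{l:obs}.
\end{proof}

\begin{rem}
The gap in \cite{DLYZ} is Step 1 of the proof in \S6.2. For a finite normal subgroup $\Sigma_1\subset\Sigma$, that step claims a monoidal functor $D(\Sigma_1\bs\Sigma/\Sigma_1)\to\operatorname{Mod}_E$. None exists for $\Z/2\subset\Z/4$. Indeed, take the rank one object on the nontrivial coset on which the left and right actions of $\Z/2$ differ by a sign. Its square is the unit, and its sign $\nu$ is $-1$.
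\end{rem}

\section{Cofree tilting sheaves}

\subsection{Words}
For an integral simple reflection $s$, Lemma \ref{l:rk1} gives a generator of $\operatorname{Ext}^1(\delta,\Delta_s)=R/a_s$. Let $\tau_s$ be the corresponding extension. Then $\Hom^\bullet(\delta,\tau_s)$ is the kernel $a_sR$ of $R\to R/a_s$. By (T3), $\tau_s$ restricts to $\delta$ on the closed stratum. We thus have triangles
\begin{equation}\label{e:tau}
\Delta_s\to\tau_s\to\delta,\qquad\delta\to\tau_s\to\nabla_s,
\end{equation}
and the composite $\delta\to\tau_s\to\delta$ is $a_s$, up to a unit.

The \emph{letters} are these $\tau_s$, together with the \emph{clean letters}: $\Delta_s$ for $s$ simple and non-integral, and $\Delta_\omega$ for $\omega\in\Omega$. A \emph{word} is a product of letters. Let $\cT_\chi\subset\cM_\chi$ consist of the summands of finite sums of words from $\chi$ to $\chi$.

\begin{lem}\label{l:words}
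Every word $X$ is cofree tilting and dualizable, and $Y\star X^\vee$ is cofree tilting for every word $Y$. If $X$ has left character $\chi$, the labels in its flags lie in $W_\chi^\circ u$, where $\Delta_u$ is the product of its clean letters.
\end{lem}

\begin{proof}
The object $\Delta_w\star\tau_s$ has a flag with pieces $\Delta_w$ and $\Delta_{ws}$: use the first triangle in \eqref{e:tau} if $ws>w$, and the second if $ws<w$. The same holds for $\nabla_w$. Here $ws=(wsw^{-1})w$, and $wsw^{-1}$ is integral for the left character. Clean letters are handled by Lemma \ref{l:braid}.

Each $\tau_s$ is an extension of invertible objects, so it is dualizable. Dualizing \eqref{e:tau} gives two triangles of the same shape for $\tau_s^\vee$, so the argument applies to it too.
\end{proof}

For a word from $\chi$ to $\chi$, the element $u$ is minimal and fixes $\chi$, so it is some $\beta\in\Omega_\chi$. By \eqref{e:hom}, there are no maps between words with different $\beta$. Hence $\cT_\chi=\bigoplus_\beta\cT^\beta_\chi$.

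\subsection{Reconstructing the Hecke category}

\begin{prop}\label{p:recon}
Every cofree tilting sheaf in $\cM_\chi$ lies in $\cT_\chi$. The category $\cT_\chi$ is an ordinary additive monoidal category, and its inclusion extends to a monoidal equivalence $\cS(\cT_\chi)\simeq\cM_\chi$.
\end{prop}

\begin{proof}
{\it Step 1.} By \eqref{e:hom}, maps from an object with a $\Delta$-flag to one with a $\nabla$-flag lie in degree zero. So $\cT_\chi$ is an ordinary category. Now $\Ind K^b\cT_\chi$ is the category of additive presheaves of spectra on $\cT_\chi$, with Day convolution. Its universal property \cite[\S4.8.1]{Lu} gives a continuous monoidal functor
\[
\Phi:\Ind K^b\cT_\chi\to\cM_\chi,
\]
which is fully faithful on $K^b\cT_\chi$.

{\it Step 2.} Each $\Delta_s$ is a letter or the complex $\tau_s\to\delta$ in degrees $0,1$. Taking products and extensions, we see that every object with a $\Delta$-flag is represented by a complex $X^0\to X^1\to\cdots$ in $\cT_\chi$. If this object $F$ is tilting, then $\Hom(X^i[-i],F)=0$ for $i>0$. So the subcomplex in degrees $\ge1$ maps to $F$ by zero, and $F$ is a summand of $X^0$.

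{\it Step 3.} Let $\mathcal C\subset K^b\cT_\chi$ be the thick subcategory generated by the $X\star\kappa$, for $X\in\cT_\chi$. By (T2), $\Delta_w\star\kappa$ is the $!$-extension of a character sheaf from one stratum. These objects are compact generators of $\cM_\chi$. By Step 2, $\Phi$ therefore restricts to an equivalence $\Ind\mathcal C\simeq\cM_\chi$.

For $X\in\mathcal C$, the map $\Hom^\bullet(X,Y)\to\Hom^\bullet(\Phi X,\Phi Y)$ is an isomorphism for all $Y$, since both sides are continuous in $Y$. So $\Phi$ has a fully faithful left adjoint, and it is the quotient by its kernel $\mathcal C^\perp$. As $\kappa$ is self-dual up to shift, $\mathcal C^\perp=\{Y:Y\star\kappa=0\}$.
\end{proof}

\section{Soergel functor}

From now on we assume (H). Let $\mathrm{AS}$ be the exponential or Artin--Schreier sheaf on $\GG_a$.

\subsection{Affine Whittaker category}
Use (C3) to regard $\Gamma$ as a subgroup of $\cG$. Let $\cN$ consist of the right monodromic sheaves on $\ker\phi\bs\cG/U$ that are $\mathrm{AS}$-equivariant for $\Gamma/\ker\phi=\GG_a$. The Hecke category acts on $\cN$ on the right by convolution. The group $M_\phi$ acts on the left by translation, and the two actions commute.

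We use the Birkhoff decomposition in the following form; see \cite[Proposition 1.1]{HNY}. The quotient $\Gamma\bs LG/I$ is an algebraic stack, locally of finite type, whose points are indexed by $\tW$. The points indexed by $\Omega$ are open and have no automorphisms.

\begin{lem}\label{l:whit}
Objects of $\cN$ restrict to zero on the strata $w\notin\Omega$. For $m\in M$, restriction to $mT$ identifies the part of $\cN$ on the component of $m$ with the monodromic sheaves on $mT$.
\end{lem}

\begin{proof}
Let $n$ lie over $w\notin\Omega$, and choose a simple root $\alpha$ with $w^{-1}\alpha<0$. The group $u_{-\alpha}(\GG_a)$ fixes $nTU/U$ pointwise, and $\phi$ is nontrivial on it. So an equivariant sheaf restricts to zero on this stratum. Every object is therefore the $*$-extension of its restriction to the open strata, each of which is $\GG_a\times mT$. Conversely, $*$-extension preserves equivariance.
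\end{proof}

Let $\cW\in\cN$ be the object on the neutral component whose restriction to $T$ is $\delta$. For $m\in M_\phi$, the object $m\cW$ restricts to $\epsilon_m\star\delta$ on $mT$, and $\Hom^\bullet(m\cW,m\cW)=R$.

\begin{prop}\label{p:gauss}
If $m\in M_\phi$ and $w\in\tW$ have the same image in $\Omega$, then $\cW\star\nabla_w\cong m\cW\cong\cW\star\Delta_w$.
\end{prop}

\begin{proof}
The isomorphism class of $m\cW$ depends only on the image of $m$ in $\Omega$. By Lemmas \ref{l:pin} and \ref{l:braid}, it suffices to treat $\nabla_w$ for $w$ of length zero or simple. In length zero, convolution is right translation, and the claim follows from Lemma \ref{l:whit}.

Let $w=s$ be simple. By Lemma \ref{l:whit} and (T3), we must show that the fiber at $1$ of
\[
\cW\star\nabla_s\star\kappa=(\cW\star\kappa)\star\nabla_s
\]
is a line in the same degree as the fiber of $\cW\star\kappa$. By \eqref{e:int}, we integrate $\cW\star\kappa$ along $x\mapsto u_\alpha(x)n_sU$ and shift by $[-1]$. The point $x=0$ contributes nothing, by Lemma \ref{l:whit}. On $\GG_m$, by \eqref{e:sl2}, the integrand is $\mathrm{AS}(b/x)\otimes\mathcal L(x)[2]$ tensored with that fiber, where $b\ne0$ and $\mathcal L$ is a character sheaf.

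The cohomology of $\mathrm{AS}(b/x)\otimes\mathcal L(x)$ on $\GG_m$ is a line in degree one. This is the Gauss sum \cite[\S4]{De}, or the Gamma integral for D-modules. The three shifts cancel.
\end{proof}

\subsection{The functors $\V_m$}
For $m\in M_\phi$, and $F$ in the Hecke category supported on the component of $m$, put
\[
\V_m(F)=\Hom_\cN(m\cW,\cW\star F).
\]
Composition defines an associative product
\begin{equation}\label{e:prod}
\V_m(F)\times\V_{m'}(F')\to\V_{mm'}(F\star F'),\qquad f\cdot f'=(f\star1_{F'})\circ m(f').
\end{equation}
Multiplication by $\V_1(\delta)=R$ makes $\V_m(F)$ a bimodule. The two actions are the left and right monodromy actions on $F$.

\begin{prop}\label{p:V}
We have $\V_m(\Delta_w)\cong R_w\cong\V_m(\nabla_w)$. On objects with a $\Delta$-flag or a $\nabla$-flag, $\V_m$ takes triangles to short exact sequences, and \eqref{e:prod} induces an isomorphism $\V_m(F)\otimes_R\V_{m'}(F')\cong\V_{mm'}(F\star F')$.
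\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{p:gauss}. Since $m\cW$ has no self-extensions, $\cW\star F$ is a finite sum of copies of $m\cW$ whenever $F$ has a flag. Both remaining claims follow at once.
\end{proof}

Let $\widehat Z\subset\widehat T$ be the preimage of $Z$. By Lemma \ref{l:whit}, an element $\hat z\in\widehat Z$ over $z$ is the same as an isomorphism $z\cW\to\cW$, that is, a generator of $\V_z(\delta)$. The next rule extends the relation $r\cdot f=f\cdot w^{-1}(r)$.

\begin{lem}\label{l:commute}
For $w\in\tW_\chi$, $f\in\V_m(\Delta_w)$ and $\hat z\in\widehat Z$, we have $\hat z\cdot f=f\cdot w^{-1}(\hat z)$.
\end{lem}

\begin{proof}
Put $z'=m^{-1}zm=w^{-1}(z)$. Since $z$ is central in the neutral component, left translation by $z$ on the component of $m$ equals right translation by $z'$. So for each right monodromic sheaf $X$ on that component, $w^{-1}(\hat z)$ gives an isomorphism
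\[
\rho_X:zX=X\star\epsilon_{z'}\to X,
\]
natural in $X$. By definition and naturality,
\[
f\cdot w^{-1}(\hat z)=f\circ\rho_{m\cW}=\rho_{\cW\star\Delta_w}\circ z(f).
\]
Now $\rho_{\cW\star\Delta_w}=1_\cW\star\rho_{\Delta_w}$. Also $\rho_{\Delta_w}=\hat z\star1_{\Delta_w}$, as one sees by restricting to $Tn=nT$, for $n$ over $w$. So the right side above is $(\hat z\star1)\circ z(f)=\hat z\cdot f$.
\end{proof}

\section{Equivalence with Soergel bimodules}

\subsection{Tilting sheaves and Soergel bimodules}

\begin{lem}\label{l:BS}
For an integral simple reflection $s$, we have $\V_1(\tau_s)\cong B_s$.
\end{lem}

\begin{proof}
Put $B=\V_1(\tau_s)$. The triangles \eqref{e:tau} give a surjection $p:B\to R$ and an exact sequence $0\to R\xrightarrow{i}B\xrightarrow{q}R_s\to0$, where we may take $pi=a_s$. So $(p,q):B\to R\oplus R_s$ is injective.

Choose $b\in B$ with $q(b)=1$. Then $i(1)$ and $b$ form a left basis of $B$. Since $p$ is surjective and $a_s\in\fm$, the element $p(b)$ is a unit. After rescaling $p$, we obtain
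\[
B\cong\{(x,x')\in R\oplus R_s: x\equiv x'\bmod a_s\}.
\]

Since $\chr E\ne2$, the element $y=q_s-q_s^{-1}$ is a unit multiple of $a_s$. It satisfies $s(y)=-y$, and $s$ acts on $\fm/\fm^2=X_*(T)\otimes E$ as a reflection negating its nonzero image. So $R=R^s\oplus R^sy$. The map $B_s\to R\oplus R_s$ sends the left basis $1\otimes1$, $1\otimes y$ to $(1,1)$, $(y,-y)$. This is a basis of the bimodule displayed above.
\end{proof}

\begin{prop}\label{p:equiv}
Let $\beta\in\Omega_\chi$, and let $m\in M_\phi$ have the same image in $\Omega$. Then $\V_m$ is an equivalence $\cT_\chi^\beta\simeq\SBim^\circ_\chi\otimes_RR_\beta$.
\end{prop}

\begin{proof}
{\it Step 1: full faithfulness.} Let $X,Y$ be words in $\cT^\beta_\chi$. By Proposition \ref{p:V}, $\V_{m^{-1}}(X^\vee)$ is dual to $\V_m(X)$, compatibly with evaluation and coevaluation. So it suffices to show that
\[
\Hom(\delta,F)\to\Hom_{R\text{-}R}(R,\V_1(F))
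\]
is bijective for $F=Y\star X^\vee$. This object has a $\nabla$-flag with labels in $\Wa$. The left side is exact along the flag and the right side is left exact, so we reduce to $F=\nabla_w$. For $w=1$ both sides are $R$. For $w\ne1$ the left side vanishes. So does the right side, because $R$ is a domain on which $w$ acts nontrivially, by (C1).

{\it Step 2: the image.} Moving the clean letters to the right, we can write any word in $\cT^\beta_\chi$ as
\[
(\Delta_{u_1}\star\tau_{s_1}\star\Delta_{u_1}^{-1})\star\cdots\star(\Delta_{u_n}\star\tau_{s_n}\star\Delta_{u_n}^{-1})\star\Delta_\beta,
\]
with each $u_i$ minimal. Conversely, every such product is a word. By Lemma \ref{l:gallery}, the $r_i=u_is_iu_i^{-1}$ range over exactly $S_\chi$. By Proposition \ref{p:V} and Lemma \ref{l:BS}, the image of this word is $B_{r_1}\otimes\cdots\otimes B_{r_n}\otimes R_\beta$. Now pass to sums and summands.
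\end{proof}

\subsection{The associator}
For each $\beta\in\Omega_\chi$, use Lemma \ref{l:pin} to choose $m_\beta\in M_\phi$ with the same image in $\Omega$. Take $m_1=1$. Write $m_\beta m_\gamma=z_{\beta,\gamma}m_{\beta\gamma}$ with $z_{\beta,\gamma}\in Z$. Choose lifts $\hat z_{\beta,\gamma}\in\widehat Z$, equal to $1$ if $\beta=1$ or $\gamma=1$. For $w,w',w''\in\tW_\chi$ in the blocks $\beta,\gamma,\eta$, put
\begin{equation}\label{e:c}
c(w,w',w'')=w(\hat z_{\gamma,\eta})\;\hat z_{\beta,\gamma\eta}\;\hat z_{\beta\gamma,\eta}^{-1}\;\hat z_{\beta,\gamma}^{-1}.
\end{equation}
Since $z$ is a two-cocycle, $c$ takes values in $R^\times$. It is the image of $z$ under the connecting map of $1\to R^\times\to\widehat Z\to Z\to1$, so it is a three-cocycle.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:equiv}, the sum $\V$ of the $\V_{m_\beta}$ is an equivalence of categories $\cT_\chi\simeq\SBim_\chi$. For $F,F'$ in the blocks $\beta,\gamma$, define
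\[
\mu:\V(F)\otimes_R\V(F')\xrightarrow{\ \sim\ }\V(F\star F'),\qquad\mu(f,f')=\hat z_{\beta,\gamma}^{-1}\cdot f\cdot f'.
\]
This is a natural isomorphism of bimodules, compatible with the unit.

Take $F''$ in the block $\eta$. Associativity of \eqref{e:prod} gives
\begin{align*}
\mu(\mu(f,f'),f'')&=\hat z_{\beta\gamma,\eta}^{-1}\,\hat z_{\beta,\gamma}^{-1}\cdot f\cdot f'\cdot f'',\\
\mu(f,\mu(f',f''))&=\hat z_{\beta,\gamma\eta}^{-1}\cdot f\cdot\hat z_{\gamma,\eta}^{-1}\cdot f'\cdot f''.
\end{align*}
Hence $\mu(\mu(f,f'),f'')=\mu(\theta f,\mu(f',f''))$, where
\[
\theta f=\hat z_{\beta,\gamma\eta}\,\hat z_{\beta\gamma,\eta}^{-1}\,\hat z_{\beta,\gamma}^{-1}\cdot f\cdot\hat z_{\gamma,\eta}.
\]

The operator $\theta$ is a bimodule automorphism of $\V_{m_\beta}(F)$, natural in $F$. By Lemma \ref{l:commute}, on $\V_{m_\beta}(\Delta_w)$ it is multiplication by $c(w,\gamma,\eta)$. The filtration of a word $F$ by strata has one graded piece $\Delta_w^{\oplus d}$ for each $w$. Over the fraction field, the image of that piece is identified with the eigenspace $\V(F)_w$, which $\theta$ preserves. So $\theta$ acts on $\V(F)_w$ by $c(w,\gamma,\eta)$.

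Thus multiplication by $c$ preserves triple tensor products, and $(\V,\mu)$ is a monoidal equivalence $\cT_\chi\simeq\SBim^c_\chi$. On the neutral block $c=1$. Proposition \ref{p:recon} completes the proof.
\end{proof}

\section{Applications}

By Theorem \ref{t:main}, for $H\subset\Omega_\chi$ the reduction of $c|_H$ modulo $\fm$ represents $o(H)^{\pm1}$.

\subsection{Vanishing of the cocycle}\label{ss:trivial}

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) If $G$ is semisimple, then $\Omega$ is finite, and the splitting lifts to $M_\phi$ by (C2). So we can take $\hat z=1$.

In the other case, choose the $m_\beta$ above the splitting. Then $z$ takes values in $\GG_m^{\rm cen}$. Applying \S\ref{ss:hat} to this torus gives a commutative extension of $k^\times$ by $E[\![x]\!]^\times$. It splits, because $E[\![x]\!]^\times$ is divisible. Convolution with $\delta$ maps it into the $\tW_\chi$-invariants of $\widehat T$. So $\hat z$ can be chosen to be a cocycle with invariant values, and $c=1$.

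(2) The group $\overline M_\phi$ is finite. By (C2), we can choose the $m_\beta$ in a finite subgroup of $M_\phi$. Since $R^\times$ is divisible, we can choose each $\hat z_{\beta,\gamma}$ of finite order. Then $c$ takes values in roots of unity.

Let $\hat z\in\widehat Z$ have finite order, and let $r\in S_\chi$. By Lemma \ref{l:commute}, the automorphism $f\mapsto\hat z^{-1}\cdot f\cdot\hat z$ of $B_r$ acts on the two eigenspaces by $1$ and $r(\hat z)/\hat z$. These are congruent modulo $\fm$, by the description of $B_r$ in the proof of Lemma \ref{l:BS}. So the root of unity $r(\hat z)/\hat z$ equals $1$, and $c$ factors through $\Omega_\chi$.

If $c$ is the coboundary of an $E^\times$-valued cochain, dividing $\hat z$ by that cochain makes $c=1$. The converse is Lemma \ref{l:obs}.
\end{proof}

We now check the splittings claimed after Corollary \ref{c:main}. If $G$ is simply connected, then $\Omega=1$. If $G$ is adjoint, then $\overline M_\phi\cong\Omega$. In general $\overline M_\phi$ is commutative, so it splits when its kernel is divisible or $\Omega$ is free. For split $G$, these conditions hold when the center is connected, or the derived group is simply connected, respectively.

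\subsection{A split counterexample}

\begin{proof}[Proof of Theorem \ref{t:false}(2)]
Let $G=(\mathrm{Sp}_4\times\mathrm{SL}_2)/\mu_2$, with $\mu_2$ embedded diagonally. Then $X_*(A)=\Z^3+\Z\lambda$, where $\lambda=(\frac12,\frac12,\frac12)$. The coroots are $\pm e_1$, $\pm e_2$, $\pm e_1\pm e_2$ and $\pm e_3$.

The vectors $e_1,e_3,\lambda$ form a basis. Let $\chi$ be pulled back from the character sheaf on $A$ with monodromies $-1,-1,1$ along them. Its monodromy along $e_2$ is $1$. The integral affine coroots are those over $\pm e_2$, so $C_\chi$ is the slab $0<x_2<\frac12$.

The involution $\beta:x\mapsto\lambda-x$ lies in $\tW$. It inverts $A$, fixes $\chi$ and preserves the slab. So $\beta\in\Omega_\chi$, and it maps to the generator of $\Omega=\Z/2$.

Write the image of $m_\beta$ as $(g_1,g_2)$, with entries in $k(\!(t^{1/2})\!)$. The element $g_2$ inverts the torus of $\mathrm{SL}_2$, so $g_2^2=-1$. The element $g_1$ fixes the short simple root of $\mathrm{Sp}_4$ and preserves $\phi$. It therefore centralizes the corresponding $\mathrm{SL}_2$, whose centralizer in $\mathrm{Sp}_4$ is $\mathrm O_2$. Since $g_1$ inverts $e_1+e_2$, it lies outside $\mathrm{SO}_2$, and $g_1^2=1$.

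Hence $z_{\beta,\beta}=m_\beta^2$ maps to $(1,-1)=e_3(-1)$ in $A$, in agreement with \cite[Theorem B(2)]{Li2}. By \eqref{e:c} and Lemma \ref{l:sign},
\[
c(\beta,\beta,\beta)=\beta(\hat z_{\beta,\beta})/\hat z_{\beta,\beta}\equiv-1\pmod\fm.
\]
So $o(\{1,\beta\})$ is nontrivial, and (U) fails by Lemma \ref{l:obs}.
\end{proof}

\end{document}
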